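\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\GLQ}{\mathrm{GL}^+(2,\IQ)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\newenvironment{statement}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\title{\boldmath $CP$ invariant fluxes in multi-parameter\\ Calabi-Yau compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for any number of moduli, when a supersymmetric flux vacuum on the real slice of complex structure moduli space can be supported by $CP$ invariant fluxes. This is possible if and only if, for some supersymmetric flux at that point, the elliptic curve defined by the axio-dilaton is isogenous to a real one. We construct the invariant flux and give an optimal bound on its D3 charge. It follows that the condition of B\"onisch, Elmi, Kashani-Poor and Klemm, which they verified for one-parameter models, holds whenever the lattice of available fluxes has rank 2. At higher rank there is an obstruction. In two-parameter models it is confined to rank 2 attractor points. We exhibit a three-parameter model in which it occurs at all but countably many points of a real curve of vacua, and we show that every axio-dilaton which fails the criterion is realized by an obstructed vacuum on the Schoen manifold.
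\end{abstract}

\tableofcontents

\section{Introduction}

Two geometric properties single out points in the complex structure moduli space of a Calabi-Yau threefold $X$. If $H^3(X,\IZ)$ contains a rank 2 lattice with a Hodge decomposition of type $(2,1)\oplus(1,2)$, three-form fluxes can turn the point into a supersymmetric vacuum of type IIB string theory \cite{GKP}. If $X$ admits an antiholomorphic involution, the point lies on the real slice, where the compactification has a $CP$ symmetry \cite{SW,DLM}. This paper concerns points with both properties. We ask whether the fluxes that produce the vacuum can be chosen so as to leave $CP$ unbroken.

Much of the literature on $CP$ in flux compactifications starts from invariant fluxes and looks for spontaneous breaking in the resulting vacua, mainly on tori or near large complex structure \cite{KO,IKO,Furuta,Kobayashi}. Vacua with conjugation symmetries also appear in \cite{DGKT}. The question studied here, which starts from the point in moduli space, is due to B\"onisch, Elmi, Kashani-Poor and Klemm \cite{BEKK}. Assuming that the lattice
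\begin{equation}\label{eq:lattice}
 \left(H^{2,1}(X)\oplus H^{1,2}(X)\right)\cap H^3(X,\IZ)
\end{equation}
has rank 2, they reduced it to the vanishing of the real part of a period ratio, and they showed that this condition holds in one-parameter models. In multi-parameter models they left the condition to be checked case by case, noting that it holds, at any rank, if the flux lattice is cut out by a real algebraic correspondence. Many multi-parameter supersymmetric vacua have been found since \cite{CdlOKM,GvdH,BDKP}, but to our knowledge the general question has remained open, and no vacuum was known for which the answer is negative.

We obtain three results. The first is a necessary and sufficient criterion, with no assumption on $h^{2,1}$, on the rank of \eqref{eq:lattice}, or on algebraic cycles. For $\tau$ in the upper half plane, define
\begin{equation}\label{eq:n}
 n(\tau)=\min\left\{\det g \;\middle|\; g\in \mathrm{Mat}_{2\times2}(\IZ),\ \det g>0,\ \re(g\tau)=0\right\},
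\end{equation}
with $n(\tau)=\infty$ if there is no such $g$. We show that $CP$ invariant supersymmetric fluxes exist exactly when some supersymmetric flux has an axio-dilaton with $n(\tau)<\infty$. If that flux induces the D3 charge $N$, there is an invariant one with charge at most $2n(\tau)N$. The second result is that fluxes with $n(\tau)=\infty$ come in pairs. In particular, the condition of \cite{BEKK} is always met when \eqref{eq:lattice} has rank 2, and two-parameter models admit invariant fluxes at every real supersymmetric vacuum which is not a rank 2 attractor. The third result is that the obstruction does occur, so that the one-parameter statement of \cite{BEKK} is false for general Calabi-Yau threefolds. We give uncountably many counterexamples with $h^{2,1}=3$, and we show that the criterion and the bound $2n(\tau)N$ are optimal for every value of $\tau$.

Several of our tools are known. The relation between supersymmetric fluxes and elliptic curves is developed in \cite{KW,KNY1,KNY2,CdlOKM}, and Hecke correspondences between vacua with complex multiplication are studied in \cite{Kobayashi}. Elliptic curves isogenous to real ones are characterized in \cite{Momot,ST}. Our examples are fiber products of the kind introduced by Schoen \cite{Schoen}, whose elliptic ruled surfaces were analyzed by Hulek and Verrill \cite{HV} and related to flux vacua in \cite{KNY2}.

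As in the flux analysis of \cite{BEKK}, our statements concern the complex structure, the axio-dilaton and the three-form fluxes. We do not require the fluxes to lift all moduli, and we do not treat the open string sector. We also do not decide whether the obstruction occurs at some rank 2 attractor of a two-parameter model.

Section \ref{sec:fluxes} sets up the action of integer matrices and of $CP$ on fluxes. Section \ref{sec:criterion} derives the criterion and its consequences, and section \ref{sec:examples} constructs the obstructed vacua. These constructions require control over all supersymmetric fluxes on a fiber product, which is obtained in appendix \ref{app}.

\section{Supersymmetric fluxes and \boldmath{$CP$}}\label{sec:fluxes}

Throughout, $X$ is a smooth projective Calabi-Yau threefold with $b_1=0$, and integral cohomology is taken modulo torsion.

\subsection{The lattice of fluxes at fixed axio-dilaton}

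We collect the RR and NSNS fluxes in a doublet $\Phi=(F,H)^T$. The conditions $W=\nabla W=0$ for the superpotential $W=\int (F-\tau H)\wedge\Omega$ state that $\Phi$ belongs to the lattice
\begin{equation}
 L_\tau=\left\{(F,H)^T\in H^3(X,\IZ)^2 \;\middle|\; G=F-\tau H\in H^{2,1}(X)\right\},\qquad \im\tau>0\,,
\end{equation}
see e.g.\ appendix C of \cite{BEKK}. A \emph{supersymmetric flux} is a non-zero element of some $L_\tau$. Its D3 charge is positive by the Hodge-Riemann relations,
\begin{equation}
 N(\Phi)=\int_X F\wedge H=\frac{1}{2i\im\tau}\int_X G\wedge\overline G>0\,.
\end{equation}
Thus $N$ is a positive definite quadratic form on $L_\tau$, and $F$ and $H$ are linearly independent. A supersymmetric flux determines its axio-dilaton: two different values of $\tau$ would place the non-zero real class $H$ in $H^{2,1}$.

Let $g=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ be real and invertible, and write $(F',H')^T=g\Phi$ and $g\tau=\frac{p\tau+q}{r\tau+s}$. For any non-real $\tau$,
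\begin{equation}\label{eq:g}
 F'-(g\tau)H'=\frac{\det g}{r\tau+s}\,(F-\tau H)\,,\qquad N(g\Phi)=\det g\; N(\Phi)\,.
\end{equation}
An integer matrix of positive determinant therefore maps $L_\tau$ injectively to $L_{g\tau}$. For $\det g=1$ this is S-duality. For $\det g>1$ it produces an inequivalent vacuum with the same complex structure. The orbits of $\GLQ$ on the upper half plane are the isogeny classes of the elliptic curves $E_\tau=\IC/(\IZ+\tau\IZ)$.

\subsection{The action of \boldmath{$CP$}}\label{sec:CPaction}

From now on $X$ carries an antiholomorphic involution $c$. Following \cite{SW,BEKK}, we choose a K\"ahler class which is odd under $c^*$, so that $c$ is an isometry, and define $CP$ as the product of $c$ with four dimensional parity.

The map $c^*$ preserves $H^3(X,\IZ)$, reverses the sign of the intersection form, and exchanges $H^{2,1}$ with $H^{1,2}$. For $\Phi\in L_\tau$ we hence have
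\begin{equation}
 \overline{c^*G}=c^*F-\bar\tau\,c^*H\in H^{2,1}(X)\,.
\end{equation}
Applying \eqref{eq:g} at the point $\bar\tau$, we obtain for each integer matrix $R$ of negative determinant a linear map
\begin{equation}\label{eq:CR}
 \cC_R=R\,c^*:\ L_\tau\rightarrow L_{R\bar\tau}\,,\qquad N(\cC_R\Phi)=|\det R|\,N(\Phi)\,.
\end{equation}
The two choices of intrinsic phases in \cite{BEKK} correspond to $R=\pm R_0$ with $R_0=\mathrm{diag}(-1,1)$. We call a supersymmetric flux \emph{invariant} if it is fixed by $\cC_{R_0}$ or by $\cC_{-R_0}$. The duality $\tau\mapsto-1/\tau$ exchanges these two cases. One can also accompany $CP$ by an arbitrary element of $\mathrm{SL}(2,\IZ)$, as is familiar for modular symmetries \cite{Dent}. We call a supersymmetric flux \emph{invariant up to duality} if it is fixed by $\cC_R$ for some $R$ with $\det R=-1$.

Since the flux determines $\tau$, equation \eqref{eq:CR} gives
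\begin{equation}\label{eq:auto}
 \cC_R\Phi=\Phi\quad\Rightarrow\quad R\bar\tau=\tau\,.
\end{equation}
For $R=\pm R_0$, the conclusion reads $\re\tau=0$. Invariance of the axio-dilaton is thus never an additional condition, and what remains to be decided is whether invariant fluxes exist.

\section{Existence of \boldmath{$CP$} invariant fluxes}\label{sec:criterion}

\subsection{Axio-dilatons of real type}

We say that $\tau$ is of \emph{real type} if $n(\tau)<\infty$, i.e.\ if its $\GLQ$ orbit meets the imaginary axis. This property is preserved by $\GLQ$ and by $\tau\mapsto-\bar\tau$. It is known to hold precisely when $E_\tau$ is isogenous to an elliptic curve defined over $\IR$, see section 2.9 of \cite{ST} and corollary C.2.1 of \cite{Momot}. We will need it in the following form:
\begin{equation}\label{eq:realtype}
 \tau\text{ is of real type}\quad\Leftrightarrow\quad R\bar\tau=\tau\ \text{ for an integer matrix $R$ with $-\det R$ a non-zero square.}
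\end{equation}
If $g$ is an integer matrix of determinant $n>0$ and $g\tau$ is imaginary, then $R=n\,g^{-1}R_0\,g$ has the stated properties. For the converse, note that the imaginary part of the equation $p\bar\tau+q=\tau(r\bar\tau+s)$ is $p+s=0$, so that
\begin{equation}\label{eq:traceless}
 R\bar\tau=\tau\quad\Rightarrow\quad \mathrm{tr}\,R=0\,,\quad R^2=-\det R\,.
\end{equation}
If $\det R=-n^2$, the eigenvalues of $R$ are $\pm n$, and $R=n\,g^{-1}R_0\,g$ with $g$ rational. Replacing $g$ by $R_0g$ if necessary, we may assume $\det g>0$. The equation $R\bar\tau=\tau$ then says that $g\tau$ is imaginary.

Written out, \eqref{eq:realtype} asks for an integer relation
\begin{equation}
 r|\tau|^2-2p\re\tau-q=0\qquad\text{with $p^2+qr$ a non-zero square.}
\end{equation}
Every $\tau$ with rational real part is of real type, and this includes all imaginary quadratic $\tau$. Real type implies that $E_\tau$ is isogenous to its complex conjugate $E_{-\bar\tau}$, but it is a stronger condition. For instance, if $|\tau|^2=2$ and $\re\tau$ is irrational, the two curves are isogenous, yet every relation has $p^2+qr=2r^2$.

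\subsection{The criterion and the bound on the D3 charge}

Our general result is the following.
\begin{statement}{A}
The following are equivalent: (i) $X$ supports an invariant flux; (ii) $X$ supports a flux which is invariant up to duality; (iii) $X$ supports a supersymmetric flux $\Phi$ whose axio-dilaton $\tau$ is of real type. Given $\Phi$ as in (iii), there is an invariant flux $\Phi'$ with
\begin{equation}\label{eq:bound}
 N(\Phi')\le 2\,n(\tau)\,N(\Phi)\,.
\end{equation}
\end{statement}
Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{eq:auto} and \eqref{eq:realtype}. Now assume (iii), and let $g$ attain the minimum in \eqref{eq:n}. As $g\tau$ is imaginary, $\cC_{R_0}$ is an involution of the lattice $L_{g\tau}$ which preserves $N$. Set
\begin{equation}\label{eq:sym}
 \Phi_\pm=g\Phi\pm\cC_{R_0}(g\Phi)\in L_{g\tau}\,.
\end{equation}
Then $\Phi_\pm$ is fixed by $\cC_{\pm R_0}$, and the parallelogram identity gives
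\begin{equation}
 N(\Phi_+)+N(\Phi_-)=4N(g\Phi)=4\,n(\tau)N(\Phi)\,.
\end{equation}
If both $\Phi_+$ and $\Phi_-$ are non-zero, we take for $\Phi'$ the one of smaller charge. If one of them vanishes, $\Phi'=g\Phi$ is itself invariant. In both cases \eqref{eq:bound} holds, which proves (A).

Condition (iii) makes no reference to $c$. If $X$ has several real structures, invariant fluxes therefore exist for all of them or for none. We also see that a supersymmetric flux whose axio-dilaton is a point of complex multiplication can always be traded for an invariant one.

The argument extends in two directions. First, it used only that $H^{2,1}$ is mapped to its conjugate by $c^*$ and that $-i\int G\wedge\overline G$ is positive on it. Both properties hold for $H^{2,1}\oplus H^{0,3}$, so (A) remains true with supersymmetric fluxes replaced by imaginary self-dual ones, i.e.\ for no-scale vacua with arbitrary $W$. Second, the components of \eqref{eq:sym} lie in any $c^*$ stable sublattice that contains $F$ and $H$. Hence (A) also holds if fluxes are required to be even, or to be odd under an orientifold involution which commutes with $c$.

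Although (i) and (ii) are equivalent, admitting dualities can lower the charge. Take the attractor point $z=-\frac17$ of AESZ 34, with the flux lattice identified numerically in \cite{CdlOEvS}. In \cite{BEKK}, the eigenvectors of $c^*$ in this lattice are given as $\gamma_+=(3,-6,0,1)^T$ and $\gamma_-=(-7,14,-10,-5)^T$, and the invariant flux $(\gamma_+,\gamma_-)^T$ has $N=14$. The class $\frac12(\gamma_+-\gamma_-)$ is integral. The flux $\left(\frac12(\gamma_+-\gamma_-),\gamma_+\right)^T$ has $N=7$ and $\re\tau=\frac12$, and it is fixed by $\cC_R$ with $R=\left(\begin{smallmatrix}-1&1\\0&1\end{smallmatrix}\right)$.

\subsection{Counting obstructed fluxes}\label{sec:count}

Often the criterion can be verified without computing any period. Let $V\subset H^3(X,\IQ)$ be the span of the components $F,H$ of all supersymmetric fluxes on $X$.
\begin{statement}{B}
If $X$ supports no invariant flux, then $\dim V$ is divisible by 4.
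\end{statement}
To prove this, let $\Phi\in L_\tau$ be non-zero. Its components span a rational Hodge substructure $\Gamma$ of dimension 2, which is irreducible because its weight is odd. A linear map $\Gamma\rightarrow H^3(X,\IQ)$ is a morphism of Hodge structures exactly when it sends $\Phi$ into $L_\tau\otimes\IQ$. By \eqref{eq:g}, two such planes are isomorphic if and only if their axio-dilatons lie in the same $\GLQ$ orbit $[\tau]$, and the non-zero endomorphisms of $\Gamma$ are the elements of $\GLQ$ that fix $\tau$. By (A), $\tau$ is not of real type. It is thus not imaginary quadratic, and these endomorphisms are scalars. Being a sum of irreducible Hodge structures, $V$ is a direct sum of them, and the multiplicity of $\Gamma$ is $\rank L_\tau$. Hence
\begin{equation}
 \dim V=2\sum_{[\tau]}\rank L_\tau\,.
\end{equation}
We must show that the sum is even. The orbits with $[\tau]\neq[-\bar\tau]$ come in pairs, and the two ranks in a pair agree since $\cC_{R_0}$ maps $L_\tau$ isomorphically to $L_{-\bar\tau}$. If $[\tau]=[-\bar\tau]$, there is an integer matrix $R$ of negative determinant with $R\bar\tau=\tau$. By \eqref{eq:traceless}, $\cC_R$ acts on $L_\tau$ with square $\delta=-\det R$, and by \eqref{eq:realtype}, $\delta$ is not a square. So $L_\tau\otimes\IQ$ is a vector space over the quadratic field $\IQ(\sqrt\delta)$, and $\rank L_\tau$ is even. This proves (B).

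At a supersymmetric vacuum, $V$ is non-zero and lies in the span of \eqref{eq:lattice}. Invariant fluxes therefore exist whenever \eqref{eq:lattice} has rank less than 4, whatever the value of $h^{2,1}$. This settles the rank 2 case left open in \cite{BEKK}, and it contains their one-parameter result.

If $h^{2,1}=2$, an obstructed vacuum must have $V_\IC=H^{2,1}\oplus H^{1,2}$. The orthogonal complement of $V$ is then a rational plane $\Lambda$ with $\Lambda_\IC=H^{3,0}\oplus H^{0,3}$, so $X$ is a rank 2 attractor. There are only countably many such points \cite{Moore}. Indeed, for fixed $\Lambda$ the analytic condition $\Omega\in\Lambda_\IC$ cannot hold along a curve, as the derivative of $\Omega$ along it would have no $(2,1)$ part, contradicting the local Torelli theorem. Uncountably many obstructed vacua can thus occur only for $h^{2,1}\geq3$.

\section{Vacua without \boldmath{$CP$} invariant fluxes}\label{sec:examples}

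The proof of (B) suggests looking for threefolds whose cohomology contains an elliptic curve together with its complex conjugate. The main difficulty is to exclude all further supersymmetric fluxes.

\subsection{Fluxes on fiber products}\label{sec:fp}

Let $Y$ and $Y'$ be relatively minimal rational elliptic surfaces with section over $\IP^1$, all of whose singular fibers are of type $I_n$. Let $S$ and $S'$ be their sets of critical values in $\IC^*$. We assume the following.
\begin{enumerate}
\item The ratios $s'/s$ with $(s,s')\in S\times S'$ are pairwise distinct.
\item $S'$ has at least two elements, and the fibers of $Y'$ over $S'$ are of type $I_1$.
\item Over $0$ and $\infty$, the fibers of $Y$ are reducible, and those of $Y'$ are smooth or reducible.
\item Leaving aside those of the points $0,\infty$ over which both surfaces are singular, $Y$ has exactly two reducible fibers. They are of type $I_2$, and lie over points $t_1,t_2\in\IP^1$.
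\end{enumerate}
Let $\Sigma$ be the set of ratios $s'/s$, and $\cB=\IC^*\setminus\Sigma$. For $a\in\cB$, consider the fiber product whose fiber over $t$ is $Y_t\times Y'_{at}$. Its only possible singularities are nodes over $0$ and $\infty$. We resolve these by successively blowing up products of fiber components, in an order independent of $a$. The result is a smooth family of projective Calabi-Yau threefolds $X_a$ \cite{Schoen}. The two fibrations are not isogenous, as their critical values differ. If $X_a\rightarrow\IP^1$ has $\nu$ singular fibers, Schoen's formula (see section 3 of \cite{HV}) then gives
\begin{equation}\label{eq:h21}
 h^{2,1}(X_a)=(\nu-5)+2\,,
\end{equation}
where the last term comes from the two $I_2$ fibers.

For $k=1,2$, let $\Theta_k$ be the component of $Y_{t_k}$ that misses the zero section, and let $E_k=Y'_{at_k}$. Pullback to the ruled surface $\Theta_k\times E_k\subset X_a$, followed by the Gysin map, defines
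\begin{equation}\label{eq:phi}
 \varphi_k:H^1(E_k,\IZ)\rightarrow H^3(X_a,\IZ)\,,\qquad \int_{X_a}\varphi_k(\alpha)\wedge\varphi_k(\beta)=-2\int_{E_k}\alpha\wedge\beta\,.
\end{equation}
The factor $-2$ is the degree of the normal bundle on $\Theta_k$. The map $\varphi_k$ sends $H^{1,0}$ to $H^{2,1}$, and the images of $\varphi_1$ and $\varphi_2$ are orthogonal since the two surfaces are disjoint. Writing $P_a$ for the rational span of these images and $M_a$ for its orthogonal complement, we obtain a decomposition of Hodge structures
\begin{equation}
 H^3(X_a,\IQ)=P_a\oplus M_a\,.
\end{equation}
If $E_1\cong E_\tau$, there is a basis $\alpha,\beta$ of $H^1(E_1,\IZ)$ with $\alpha-\tau\beta\in H^{1,0}$ and $\int\alpha\wedge\beta=-1$. Every $X_a$ is thus a supersymmetric vacuum, with flux
\begin{equation}\label{eq:Phi1}
 \Phi_1=(\varphi_1(\alpha),\varphi_1(\beta))^T\in L_\tau\,,\qquad N(\Phi_1)=2\,.
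\end{equation}
In appendix \ref{app} we prove that, in general, $M_a$ contributes no fluxes.
\begin{statement}{C}
For all but countably many $a\in\cB$, every supersymmetric flux on $X_a$ has its components in $P_a$. For each $N_{\max}$, the same holds for all but finitely many $a$ if only fluxes with $N\le N_{\max}$ are considered.
\end{statement}
A supersymmetric flux in $P_a$ has a non-zero projection to the image of $\varphi_1$ or of $\varphi_2$. The elliptic curve defined by its axio-dilaton is therefore isogenous to $E_1$ or to $E_2$.

\subsection{A three-parameter model}

We take two of Beauville's surfaces \cite{Beauville}, in the real forms
\begin{align}
 Y&:\quad y^2=x(x-1)(x+t^2)\,, &\Delta&=16\,t^4(t^2+1)^2\,,\\
 Y'&:\quad y^2+(1-b)xy-by=x^3-bx^2\,, &\Delta'&=b^5(b^2-11b-1)\,,
\end{align}
with $b=at$. The surface $Y$ has fibers $I_4$ over $0,\infty$ and $I_2$ over $t_{1,2}=\pm i$. The surface $Y'$ has fibers $I_5$ over $0,\infty$ and $I_1$ over $b_\pm=\frac12(11\pm5\sqrt5)$. The four ratios $\pm ib_+,\pm ib_-$ are distinct and imaginary. Our assumptions thus hold, and $\cB$ contains every real $a\neq0$. There are $\nu=6$ singular fibers and 40 nodes, so $\chi=80$ and
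\begin{equation}
 h^{2,1}(X_a)=3\,,\qquad h^{1,1}(X_a)=43\,.
\end{equation}

We must check that complex conjugation lifts to the resolution. Over $0$ and $\infty$, the minimal Weierstrass models of $Y'$ reduce to $y^2\pm xy=x^3$. These nodes have rational tangents, so all components of the $I_5$ fibers are defined over $\IQ$. In an $I_4$ fiber, the identity component and the component opposite to it are defined over $\IQ$, and together they contain all four nodes of the fiber. Blowing up first the products of these two components with the components of $I_5$ therefore resolves all 40 nodes. With this choice, $X_a$ is defined over $\IQ(a)$, and for real $a$ it lies on the real slice.

\begin{statement}{D}
For every real $a\ne0$, $X_a$ supports a supersymmetric flux with $N=2$. For all but countably many real $a$, it supports no flux which is invariant, even up to duality. For each $N_{\max}$ and all but finitely many rational $a$, it supports no such flux with $N\le N_{\max}$.
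\end{statement}
For real $a$, the curves $E_1=Y'_{ia}$ and $E_2=Y'_{-ia}$ are complex conjugate. A flux which is invariant up to duality has an axio-dilaton of real type, whose elliptic curve is isogenous to its conjugate. If such a flux lies in $P_a$, then $E_1$ is isogenous to $E_2$. By (C), it suffices to exclude such an isogeny for all but countably many real $a$, and for all but finitely many rational $a$.

An isogeny implies $\Psi_n(j(ia),j(-ia))=0$ for some $n$, where $\Psi_n$ is the classical modular polynomial, which has integer coefficients and is monic in its first argument, and
\begin{equation}\label{eq:j}
 j(b)=\frac{(b^4-12b^3+14b^2+12b+1)^3}{b^5(b^2-11b-1)}\,.
\end{equation}
At $b=b_+$, $j(b)$ has a pole while $j(-b)$ is finite. The rational function $\Psi_n(j(b),j(-b))$ thus has a pole there, and so it has finitely many zeros. This proves the claim for real $a$.

For rational $a$, we show that $E_1$ and $E_2$ are never isogenous unless $a=\pm1$. Write $a=k/l$ in lowest terms. At $b=ia$,
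\begin{equation}
 b^2-11b-1=-\frac{w}{l^2}\,,\qquad w=k^2+l^2+11\,ikl\,,\qquad |w|^2=k^4+123k^2l^2+l^4\,.
\end{equation}
The real and imaginary parts of $w$ have opposite parity. They are also coprime, because $-1$ is not a square modulo 11. Hence $w$ is coprime to $\bar w$ in $\IZ[i]$, and it is clearly coprime to $kl$. The identity $4(b^2-11b-1)=(2b-11)^2-125$ shows that a Gaussian prime above 5 divides $w$ at most three times, and only one of the two such primes can divide $w$. For $a\neq0,\pm1$ we have $|w|^2>125$, so $w$ has a prime factor $\pi$ which does not divide 5. The number $b$ is a unit at $\pi$, and the quartic in \eqref{eq:j} is congruent to $5b^2$ modulo $b^2-11b-1$. Therefore $j(ia)$ is not integral at $\pi$. On the other hand, $j(-ia)$ is integral at $\pi$, since $\pi$ does not divide $\bar w$. The two cannot satisfy $\Psi_n=0$, and (D) follows.

By section \ref{sec:count}, three is the smallest number of moduli for which uncountably many obstructed vacua exist. The last part of (D) shows that, for any given tadpole bound, the obstruction also occurs for threefolds defined over $\IQ$. Our argument does not determine the exceptional values of $a$.

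\subsection{Arbitrary axio-dilaton on the Schoen manifold}

We now show that no part of (A) can be improved at any value of $\tau$.
\begin{statement}{E}
For every $\tau$ in the upper half plane, there is a real Calabi-Yau threefold with $h^{1,1}=h^{2,1}=19$ which supports a flux in $L_\tau$ with $N=2$ and has the following property. If $\tau$ is not of real type, it supports no flux which is invariant, even up to duality. If $\tau$ is of real type, the smallest charge of an invariant flux is $4n(\tau)$, saturating \eqref{eq:bound}.
\end{statement}

We use a second coordinate $u$ on the base, with $t=(u-i)/(u+i)$. Complex conjugation of $u$ acts as $t\mapsto1/\bar t$. It exchanges $0$ with $\infty$, and commutes with $t\mapsto at$ when $|a|=1$. The first surface is
\begin{equation}
 Y:\quad y^2=x^3+3(u^2-1)x^2+4u(u^2+1)^2\,.
\end{equation}
Its discriminant is proportional to $u(u^2+1)^2$ times the sextic
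\begin{equation}
 (u^2-1)^3+u(u^2+1)^2=u^3(v+2)(v^2-v+2)\,,\qquad v=u-1/u\,.
\end{equation}
The three roots in $v$ are distinct and differ from the branch values $\pm2i$. The sextic therefore has six simple roots, none equal to $0$ or $\pm i$. The discriminant also has a simple zero at $u=\infty$, and the coefficient of $x^2$ does not vanish at $u=\pm i$. So $Y$ has eight fibers $I_1$, and two fibers $I_2$ over $t_1=0$ and $t_2=\infty$.

The second surface has the form $Y':y^2=x^3+f_4(u)x+f_6(u)$ with $\deg f_d\le d$. We prescribe the values of $(f_4,f_6)$ at $u=i$ so that the fiber there is $E_\tau$, and we prescribe the conjugate values at $u=-i$. This leaves an affine space of pairs $(f_4,f_6)$ which is defined over $\IR$. Within it, $f_4$ and $f_6$ can be varied by $u^2+1$ times arbitrary sections of $\mathcal O(2)$ and $\mathcal O(4)$. Their 1-jets at any one point $t\in\IC^*$ can thus be chosen freely, as can their values at any two such points. For fixed $t$, each of the following conditions then has codimension 2: the discriminant has a multiple zero at $t$; the discriminant vanishes at both $t$ and $ts_2/s_1$, for given $s_1\neq s_2$ in $S$. As $t$ varies, these conditions sweep out a set of codimension at least 1. Real points are Zariski dense, so we can choose real $f_4,f_6$ outside this set. Then $Y'$ has twelve fibers $I_1$, and the assumptions of section \ref{sec:fp} hold.

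The fiber product is smooth, with $\chi=0$ and $\nu=22$, so both Hodge numbers are 19. We fix $a\in\cB$ on the unit circle and outside the countable set in (C). Complex conjugation on the two factors defines an involution $c$ of $X_a$, which exchanges the two ruled surfaces. We have $E_1\cong E_\tau$ and $E_2\cong E_{-\bar\tau}$, and \eqref{eq:Phi1} is the required flux with $N=2$. Every supersymmetric flux has its axio-dilaton in the orbit of $\tau$ or of $-\bar\tau$. If $\tau$ is not of real type, the claim thus follows from (A).

For $\tau$ of real type, we first show that the integral classes in $P_a$ are exactly the classes $\varphi_1(\alpha_1)+\varphi_2(\alpha_2)$ with $\alpha_1,\alpha_2$ integral. Choose a closed topological disc $D\subset\IP^1$ which contains all critical values of $Y$ in its interior and no point of $a^{-1}S'$. Over $D$, $X_a$ is diffeomorphic to $Y|_D\times T^2$. The space $Y|_D$ is a deformation retract of the complement of a smooth fiber in $Y$, so it supports every class in $H_2(Y,\IZ)$ orthogonal to the fiber. Modulo the fiber, these classes form the even unimodular lattice $E_8(-1)$. The orthogonal roots $\Theta_1,\Theta_2$ span a primitive sublattice: a lattice vector $x_1\Theta_1+x_2\Theta_2$ must have $2x_k\in\IZ$ and $x_1^2+x_2^2\in\IZ$, which forces $x_k\in\IZ$. By unimodularity, there are 2-cycles $Z_k$ in $Y|_D$ with $Z_k\cdot\Theta_l=\delta_{kl}$. For any 1-cycle $\ell$ in $T^2$, the period of $\varphi_1(\alpha_1)+\varphi_2(\alpha_2)$ over $Z_k\times\ell$ is $\pm\int_\ell\alpha_k$, and the assertion follows.

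An invariant flux $\Phi'$, with imaginary axio-dilaton $\tau'$, is consequently a sum $\Phi_1'+\Phi_2'$ of elements of $L_{\tau'}$ in the images of the integral maps $\varphi_1$ and $\varphi_2$. $CP$ exchanges the two summands, so they are non-zero and have the same charge. Now $\Phi_1'=g\Phi_1$ for an integer matrix $g$, and \eqref{eq:g} gives $\det g>0$ and $g\tau=\tau'$. Hence
\begin{equation}
 N(\Phi')=2N(g\Phi_1)=4\det g\geq4\,n(\tau)\,.
\end{equation}
Together with \eqref{eq:bound}, this proves (E).

These examples are compatible with an orientifold projection. The fiberwise inversion of $Y'$ induces an involution $\sigma$ of $X_a$ which commutes with $c$ and acts as $-1$ on $\Omega$ and on $P_a$. Its fixed locus consists of a copy of $Y$ and a triple cover of $Y$ branched along smooth fibers, and has Euler number $12+36=48$. With the D7 charge canceled locally and no worldvolume flux, the D3 tadpole condition reads $N_{D3}+\frac12N=\frac14\cdot48$ \cite{CDE,DKMM}, so that $N\le24$. This bound is met by $\Phi_1$, and also by the even flux $2\Phi_1$, which has $N=8$.

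\appendix
\section{Excluding further fluxes on fiber products}\label{app}

This appendix proves statement (C). The spaces $M_a$ form a local system $M$ over $\cB$. Let $K_a\subset M_a\otimes\IC$ consist of the classes $\gamma$ whose flat continuation satisfies $\int\gamma\wedge\Omega=0$ in a neighborhood of $a$. By analytic continuation, these spaces form a local subsystem $K$. The main step is to show that $K=0$. The argument is a topological version of the fact that a multiplicative middle convolution has no Kummer subsheaves \cite{Katz}; we give it in full.

\subsection{Describing \boldmath{$M$} by twisted cohomology}

Let $\IV$ and $\IV'$ be the local systems of first cohomology groups of the fibers of $Y$ and $Y'$, over $U=\IC^*\setminus S$ and $U'=\IC^*\setminus S'$ respectively. Both are self-dual. As the $j$-invariants are not constant, their monodromy groups have finite index in $\mathrm{SL}(2,\IZ)$, so both are irreducible over $\IC$. Consider the map
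\begin{equation}
 \rho:U\times U'\rightarrow\IC^*\,,\qquad (t,t')\mapsto t'/t\,,
\end{equation}
with fibers $U_a=\IC^*\setminus(S\cup a^{-1}S')$. Over $\cB$ it is a locally trivial fibration. Let $X_a^\circ$ be the part of $X_a$ lying over $U_a$.

By corollary 8.2.8 of \cite{Deligne}, the kernel of $H^3(X_a,\IQ)\rightarrow H^3(X_a^\circ,\IQ)$ is spanned by the Gysin images of $H^1$ of the desingularized components of $X_a\setminus X_a^\circ$. The components over points where both surfaces are singular are rational and do not contribute. The others contribute the duals of the cycles $\Theta\times\ell$, where $\Theta$ is a component of a singular fiber of one surface and $\ell$ is a 1-cycle in the smooth fiber of the other. The sum of these cycles over the components of one fiber, say of $Y$, is homologous to $Y_t\times\ell$ for a nearby regular value $t$. This class is rationally trivial, because the map $\ell\mapsto[Y_t\times\ell]$ is monodromy invariant and $\IV'$ is irreducible. The same holds with the two surfaces exchanged. The kernel is therefore $P_a$, and $M_a$ injects into $H^3(X_a^\circ,\IQ)$.

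The third cohomology of the fibers of $X_a^\circ\rightarrow U_a$ is isomorphic to $\IV\oplus\IV'$ and has no invariants. The Leray spectral sequence hence gives
\begin{equation}
 H^3(X_a^\circ,\IQ)=H^1(U_a,\IV\boxtimes\IV')\oplus H^1(U_a,\IQ)^{2}\,.
\end{equation}
The second summand is spanned by products of logarithmic forms on $U_a$ with the divisor classes of the two zero sections. It has Hodge type $(2,2)$, and so intersects the image of $M_a$, which has weight 3, trivially. Projecting to the first summand yields an embedding of local systems
\begin{equation}\label{eq:embed}
 M\hookrightarrow R^1\rho_*(\IV\boxtimes\IV')\big|_{\cB}\,.
\end{equation}

\subsection{Monodromy and the vanishing of \boldmath{$K$}}

We first show that $K$ has trivial monodromy around each point $a_0=s'/s$ of $\Sigma$. By assumption 1, exactly one pair of singular fibers collides at $a_0$. Their types are $I_m$ and $I_1$, with $m\in\{1,2\}$. The threefold acquires $m$ nodes, near each of which the family has the form $x'y'-axy=s(a-a_0)$. The monodromy $T$ is given by the Picard-Lefschetz formula
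\begin{equation}
 T\gamma-\gamma=\pm\sum_{k=1}^m\langle\gamma,\delta_k\rangle\,\delta_k\,.
\end{equation}
Here the sphere $\delta_k$ is swept out by the torus $v_k\times v'$ over the segment from $s$ to $s'/a$, where $v_k$ and $v'$ are the vanishing circles of $Y$ and $Y'$. If $m=2$, the circles $v_1$ and $v_2$, suitably oriented, bound a cylinder in the fiber, which closes up to a component $\Theta$ of $Y_s$ at $t=s$. Sweeping out the product of this cylinder with $v'$ shows that $\delta_1-\delta_2=\pm[\Theta\times v']\in P_a$. Thus neither $\int_{\delta_k}\Omega$ nor, for $\gamma\in M_a\otimes\IC$, the pairing $\langle\gamma,\delta_k\rangle$ depends on $k$.

We can write $\Omega=\mathrm dt\wedge\omega\wedge\omega'$ in terms of the Weierstrass differentials of the two surfaces. Their periods $\varpi$ and $\varpi'$ over the vanishing circles are holomorphic and non-zero at $s$ and $s'$. For $a\ne a_0$ close to $a_0$, it follows that
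\begin{equation}
 \int_{\delta_k}\Omega=\pm\int_s^{s'/a}\varpi(t)\,\varpi'(at)\,\mathrm dt\neq0\,.
\end{equation}
If $\gamma\in K_a$, then $T\gamma-\gamma\in K_a$ is orthogonal to $\Omega$, i.e.\ $m\langle\gamma,\delta_1\rangle\int_{\delta_1}\Omega=0$. Hence $\langle\gamma,\delta_k\rangle=0$ and $T\gamma=\gamma$.

$K$ therefore extends to a local system on $\IC^*$. Suppose that $K\neq0$. Since $\pi_1(\IC^*)=\IZ$, it contains a local system $\cK$ of rank 1 on $\IC^*$. Define
\begin{equation}
 \IL=(\IV\boxtimes\IV')\otimes\rho^*\cK^{-1}\cong(\IV\otimes\cK)\boxtimes(\IV'\otimes\cK^{-1})\,.
\end{equation}
By \eqref{eq:embed}, $H^0(\cB,R^1\rho_*\IL)\neq0$. We now show that this group vanishes.

For every $a\in\IC^*$, including the points of $\Sigma$, we have $H^0(U_a,\IL)=0$. Indeed, a non-zero section would give an isomorphism between the restrictions of $\IV$ and $\IV'$ to $U_a$. But by assumptions 1 and 2, some point of $a^{-1}S'$ lies outside $S$, and around it only $\IV'$ has monodromy. The Leray spectral sequence thus gives $H^0(\cB,R^1\rho_*\IL)=H^1(\rho^{-1}\cB,\IL)$. This group sits in the Gysin sequence
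\begin{equation}
 H^1(U\times U',\IL)\rightarrow H^1(\rho^{-1}\cB,\IL)\rightarrow\bigoplus_{a\in\Sigma}H^0(U_a,\IL)=0\,.
\end{equation}
The first term vanishes by the K\"unneth formula, as neither $\IV\otimes\cK$ nor $\IV'\otimes\cK^{-1}$ has a global section. This contradiction shows that $K=0$.

\subsection{The exceptional values of \boldmath{$a$}}

On the universal cover of $\cB$, $M$ has countably many rational flat sections $\gamma\neq0$. Since $K=0$, each holomorphic function $\int\gamma\wedge\Omega$ has a discrete set of zeros. There is hence a countable set $\mathcal Z\subset\cB$ outside of which no non-zero class in $M_a$ is orthogonal to $\Omega$. The components of a supersymmetric flux are orthogonal to $\Omega$, and so is all of $P_a$. For $a\notin\mathcal Z$, their projections to $M_a$ must therefore vanish. This is the first part of (C).

For the second part we use the theorem of Cattani, Deligne and Kaplan \cite{CDK}, whose role in the finiteness of flux vacua is discussed in \cite{Grimm}. It states that for a polarized integral variation of Hodge structure of even weight over a smooth complex algebraic variety, the integral Hodge classes of bounded self-intersection form an algebraic variety which is finite over the base. We apply it to $M_a\otimes H^1(E_\tau)$, over the product of $\cB$ with a modular curve of full level 3.

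Let $\alpha,\beta$ be an integral basis of $H^1(E_\tau)$ with $\psi=\alpha-\tau\beta\in H^{1,0}$. The identity
\begin{equation}
 (\tau-\bar\tau)(F\otimes\beta-H\otimes\alpha)=G\otimes\bar\psi-\overline G\otimes\psi
\end{equation}
shows that $F\otimes\beta-H\otimes\alpha$ is a Hodge class exactly when $G\in H^{2,1}$. Its self-intersection is $2N(\Phi)$. The set of $a\in\cB$ for which $M_a$ contains a supersymmetric flux with $N\le4N_{\max}$ is thus the image of an algebraic variety, and so is constructible. It is contained in the countable set $\mathcal Z$, and is therefore finite.

Finally, let $\Phi\in L_\tau$ have $N(\Phi)\le N_{\max}$ and a non-zero projection $\Phi_M$ to $M_a$. Both projections of $\Phi$ lie in $L_\tau\otimes\IQ$, and their charges add up, so $N(\Phi_M)\le N_{\max}$. By \eqref{eq:phi}, twice the projection of an integral class to $P_a$ is integral. Hence $2\Phi_M$ is a supersymmetric flux in $M_a$ with $N\le4N_{\max}$, and $a$ belongs to the finite set just described. This completes the proof of (C).

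\end{document}
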